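\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[british]{babel}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sh}{\mathsf a}
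\newcommand{\N}{\mathbb N}

\title{Monadicity over a topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monadicity, relative monad, algebraic theory, Grothendieck topos, sheafification, complete distributivity, tensor of monads}
\subjclass[2020]{18C15, 18C10, 18C20, 18B25, 18F10, 18D20}

\begin{document}

\begin{abstract}
We characterise the Grothendieck toposes over which every algebraic theory, of unrestricted arity, is monadic. Write $\Delta$ for the constant sheaf functor of a topos $\E$. Every theory is monadic relative to $\Delta$ if and only if $\E$ is locally connected. Every theory is monadic if and only if left extension along $\Delta$ preserves products at pointed objects, in which case every $\Delta$-relative monad extends to a monad. Every theory is monadic with a cocomplete category of models if and only if $\E$ is totally distributive. For sheaves on a locale, the second condition is complete distributivity; for the continuous actions of a topological group, we reduce it to a condition on open subgroups. Thus some theory is relatively monadic, but not monadic, over sheaves on the real line, whereas every theory is monadic over nominal sets. The same construction yields a single monad on $\Set$ that has no tensor with the monads for monoids, groups, lattices, convex spaces, or modules over any nonzero ring.
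\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over the category of sets, to be algebraic is to be monadic. Linton showed that the models of an algebraic theory are the algebras for a monad, however large the arities of its operations~\cite{Lin66}, and that they always form a cocomplete category~\cite{Lin69}. These two theorems place compact Hausdorff spaces, frames, and complete atomic Boolean algebras within universal algebra, alongside groups and rings.

A theory may be interpreted in any category with products, and one wants to know when Linton's theorems survive the change of base. If the arities are bounded and the base is locally presentable, they do: free models are built by an iteration that converges because of the bound~\cite{FK72}. Without a bound, free models can fail to exist in certain varieties; this is the content of the counterexamples to the existence of tensors of monads~\cite{GS11,BGLS13}. To our knowledge, it has not been determined for which bases the theorems hold, even among toposes, where a model is simply a sheaf of algebras.

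Relative monads divide the problem in two. The arities of a theory are sets, and sets enter a topos $\E$ through the constant sheaf functor $\Delta \colon \Set \to \E$. We may therefore ask first whether the models of a theory are monadic \emph{relative to} $\Delta$, and then whether monadicity relative to $\Delta$ implies monadicity. Arkor and McDermott characterise relative monadicity for dense roots, and deduce that a relatively monadic functor is monadic once it has a left adjoint~\cite[Theorem~4.7 \& Proposition~4.12]{AM25}. Everything thus turns on the existence of adjoints. The general results that supply them ask either that the root be small~\cite{BG19,LP23}, which $\Delta$ is not, or that left extension along the root be well behaved~\cite{ACU15,Luc16}.

In this paper, we give necessary and sufficient conditions on a Grothendieck topos for relative monadicity (Theorem~\ref{relative}), for monadicity (Theorem~\ref{monadicity}), and for monadicity together with cocompleteness (Theorem~\ref{cocompleteness}). The three theorems have a common form: if a construction exists for every theory, then it is computed as for finitary theories, by sheafifying a pointwise construction.

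\subsection{Relative monadicity via local connectedness}

If $\Delta$ preserves products, it carries free models in $\Set$ to free models in $\E$, and every theory is monadic relative to $\Delta$. This happens precisely when $\E$ is locally connected. We prove the converse: if $\E$ is not locally connected, then some theory does not even have an initial model in $\E$.

\subsection{Monadicity via left extension}

For a functor $F \colon \Set \to \Set$ and an object $X$ of $\E$, write $F \otimes X$ for the sheafification of $U \mapsto F(X(U))$. This is the value at $X$ of the left extension of $\Delta F$ along $\Delta$. If $T$ is a finitary monad, $T \otimes X$ is the free model on $X$. For general $T$, it need not be a model, because sheafification does not preserve infinite products, and one would expect to have to iterate the construction.

Our main result is that iteration never enlarges the class of toposes that work. \emph{Every algebraic theory is monadic over $\E$ if and only if $F \mapsto F \otimes X$ preserves small products for every object $X$ with a global section.} When this holds, every $\Delta$-relative monad, whether or not it comes from a monad on $\Set$, extends to a monad on $\E$. The sufficient condition of \cite{ACU15,Luc16} is therefore, in this form, also necessary.

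The criterion can be evaluated. It forces every subobject lattice to be completely distributive, and for localic toposes it amounts to exactly this. It holds in the classifying topos of every regular theory. For the continuous actions of a topological group, it is equivalent to an elementary condition on open subgroups.

\subsection{Cocompleteness via total distributivity}

Linton's two theorems hold together if and only if presheaves of algebras can always be sheafified, and we show that this occurs only when sheafification of presheaves of sets preserves all limits. The three conditions are distinct, as the following table shows. Each entry records whether the property holds for every algebraic theory.

\begin{center}
\begin{tabular}{lccc}
\toprule
Topos & $\Delta$-monadic & Monadic & Monadic and cocomplete \\
\midrule
Presheaves & yes & yes & yes \\
Nominal sets & yes & yes & no \\
Sheaves on $\mathbb R$ & yes & no & no \\
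Continuous $\widehat{\mathbb Z}$-sets & yes & no & no \\
Sheaves on the Cantor space & no & no & no \\
\bottomrule
\end{tabular}
\end{center}

\subsection{Outline of the paper}

Section~\ref{prerequisites} fixes our terminology for theories, relative monads, and sheaves. In Section~\ref{obstruction}, we construct the theories on which all of the necessity proofs rest (Proposition~\ref{no-weakly-initial}). Sections~\ref{section-relative}, \ref{section-monadicity} and~\ref{section-cocompleteness} contain the three characterisations; the second is proved object by object (Theorem~\ref{objectwise}), and is followed by examples. In Section~\ref{varieties}, we apply the construction to varieties (Theorem~\ref{tensors}).

\begin{remark}
Goncharov and Schr\"oder~\cite{GS11}, and then Bowler, Goncharov, Levy and Schr\"oder~\cite{BGLS13}, answered a question going back to Manes~\cite{Man69} by exhibiting theories with small free algebras whose models in a variety are generated by a set but arbitrarily large. We follow this overall strategy. In a topos it needs modification, since the image of a homomorphism need not be a submodel. That a complete join-semilattice with a successor operation generates the ordinals is familiar from algebraic set theory~\cite{JM95}. Balderrama and Pstr\k{a}gowski raise the corresponding monadicity question for models in spaces~\cite[Question~1.3.1]{BP26}; here we consider only 1-categories.
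\end{remark}

\begin{remark}
We do not give a description of the monadicity criterion in terms of an arbitrary site, and we do not determine when every $\Delta$-relative monad extends over a topos that is not locally connected. For varieties, our result is an obstruction rather than a classification.
\end{remark}

\section{Prerequisites}
\label{prerequisites}

We assume the axiom of choice. Throughout, $\E$ is a Grothendieck topos with subobject classifier $\Omega$; see \cite{Joh02} for background. For objects $U$ and $X$ of a category, $X(U)$ denotes the set of morphisms $U \to X$, which we call \emph{sections}, and $X^I$ denotes the power of $X$ by a set $I$. An object is \emph{pointed} if it admits a global section. A \emph{cover} is a small jointly epimorphic family, and a statement holds \emph{locally} if it holds on each member of some cover.

\subsection{Algebraic theories and relative monads}

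\begin{definition}
An \emph{algebraic theory} (or simply \emph{theory}) is a monad $T$ on $\Set$; the elements of $TI$ are its \emph{$I$-ary operations}. A \emph{model} of $T$ in a locally small complete category $\C$ is an object $M$ with a $T$-algebra structure on each set $M(U)$, natural in $U$. Equivalently, it has a morphism $M^I \to M$ for each $I$-ary operation, subject to the equations of $T$. We say that $T$ is \emph{monadic over} $\C$ if the forgetful functor $u_T \colon \Mod(T, \C) \to \C$ is monadic.
\end{definition}

We may view $\Delta$ as a dense $\E$-functor from the free $\E$-category on $\Set$. Enriched monads relative to this root (\cite[\S8]{AM24}) unwind as follows.

\begin{definition}
A \emph{$\Delta$-monad} $T$ comprises, for all sets $S$ and $I$, an object $TS$ of $\E$ and morphisms
\[ \Delta S \to TS, \qquad TI \times (TS)^I \to TS, \]
which are the unit and extension operator of a monad $T_U \colon S \mapsto (TS)(U)$ on $\Set$, for each object $U$. An \emph{algebra} for $T$ is an object $M$ with morphisms $TI \times M^I \to M$ making each $M(U)$ a $T_U$-algebra. A functor into $\E$ is \emph{$\Delta$-monadic} if it is equivalent over $\E$ to the forgetful functor $u_T \colon \Alg(T) \to \E$ for some $\Delta$-monad $T$.
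\end{definition}

The algebra $TS$ is free on $\Delta S$. In particular, $T\varnothing$ is an initial algebra.

\begin{lemma}[{cf.\ \cite[Proposition~4.12]{AM25}}]
\label{adjoint-suffices}
For a theory or a $\Delta$-monad $T$, the functor $u_T$ is monadic if and only if it has a left adjoint.
\end{lemma}

\begin{proof}
Split coequalisers are preserved by the functors $(-)^I$ and $TI \times (-)^I$, so $u_T$ creates them, and Beck's theorem applies.
\end{proof}

Since $u_T$ creates powers by objects of $\E$, such a left adjoint is automatically enriched. We shall therefore work with ordinary categories.

\subsection{Sheafification and products}

By a \emph{site} we mean a small generating full subcategory of $\E$, with its induced topology. Given a presheaf $P$ on $\E$, we may restrict it to a site and sheafify. The result $\sh P$ receives a locally injective and locally surjective morphism from $P$, and so does not depend on the site. Sections of $\sh P$ in the image of this morphism will be called \emph{terms}. For a small family of presheaves, the \emph{comparison morphism}
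\begin{equation}
\label{comparison}
\sh\Big(\prod_i P_i\Big) \to \prod_i \sh P_i
\end{equation}
is
\begin{enumerate}
\item an epimorphism if and only if, for every family $q_i \in (\sh P_i)(U)$, there is a single cover of $U$ on which all of the $q_i$ are terms;
\item a monomorphism if and only if, whenever $p_i, p'_i \in P_i(U)$ are locally equal for each $i$, there is a single cover of $U$ on which $p_i = p'_i$ for all $i$.
\end{enumerate}

The next two lemmas are standard.

\begin{lemma}[{cf.\ \cite{KL89}}]
\label{least-sieves}
If every intersection of covering sieves in a site is covering, then sheafification on that site preserves small limits.
\end{lemma}

\begin{proof}
Each object $U$ has a least covering sieve $R_U$, and the plus construction is given by $P^+(U) = \mathrm{Hom}(R_U, P)$, which preserves limits in $P$.
\end{proof}

The topos $\E$ is \emph{locally connected} if $\Delta$ has a left adjoint; equivalently, if $\Delta$ preserves small products. In this case the connected objects contain a site.

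\begin{lemma}
\label{locally-connected}
$\E$ is locally connected if and only if $\Delta(K^I) \to (\Delta K)^I$ is an epimorphism for all sets $K$ and $I$.
\end{lemma}

\begin{proof}
The morphism $\Delta(\prod_i K_i) \to \prod_i \Delta K_i$ is always monic, because distinct elements of $\prod_i K_i$ give disjoint global sections. It is a pullback of the morphism in the statement, for $K = \coprod_i K_i$.
\end{proof}

A \emph{covering downset} of $U$ is a downward closed subset of $\Sub(U)$ with join $U$. The subobject lattices of $\E$ are all \emph{completely distributive} precisely when, for each $U$, every intersection of covering downsets of $U$ is covering.

\section{An obstruction to free models}
\label{obstruction}

We construct theories having operations that lead from a sort $A$ to a sort $Q$ and back again, together with an equation that prevents any information from completing the circuit. In $\Set$, the equation keeps free models small. In a topos, a family of sections of $Q$ may be obtained by gluing in such a way that the equation never applies to all of its members at once. The circuit then behaves as a successor operation.

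\subsection{Feedback structures}

\begin{definition}
A \emph{gluing datum} comprises a theory $R$, a nonempty small category $K$, and a functor $D \colon K \to \Kl(R)\op$. Each $R$-model $P$ determines a diagram $k \mapsto P^{Dk}$. When $P$ is a model in $\E$, we denote its colimit by $ZP$, with coprojections $\iota_k$. For a set $I$, the \emph{boxes} of $(ZP)^I$ are the morphisms
\[ \prod_{i \in I} \iota_{k_i} \colon \prod_{i \in I} P^{Dk_i} \to (ZP)^I, \qquad (k_i)_{i \in I} \in |K|^I. \]
\end{definition}

\begin{definition}
\label{feedback}
Fix a gluing datum, a set $I$, and a theory $\Gamma$ with a constant $0$. A \emph{feedback structure} in a locally small complete category comprises
\begin{enumerate}
\item an $R$-model $P$ with a chosen global section;
\item a $\Gamma$-model $A$;
\item an object $Q$, with a cocone $g_k \colon P^{Dk} \times A \to Q$ indexed by $K$;
\item a morphism $m \colon Q^I \to A$,
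\end{enumerate}
satisfying, for each subset $J \subseteq I$ and family $(k_i)_{i \in J}$, the equation
\begin{equation}
\label{cut}
m\big((g_{k_i}(p_i, a_i))_{i \in J}, (q_i)_{i \notin J}\big) = m\big((g_{k_i}(p_i, 0))_{i \in J}, (q_i)_{i \notin J}\big).
\end{equation}
Homomorphisms preserve all of this structure.
\end{definition}

These structures have three sorts, but they are the models of a theory in our sense. The passage to a single sort is a familiar one (cf.\ \cite{Bar72}).

\begin{lemma}
\label{is-a-theory}
There is a theory $T$ such that, in every locally small complete category, the $T$-models are equivalent to the feedback structures, with $u_T$ given by $P \times Q \times A$.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the category of feedback structures in $\Set$, which is locally small and has limits computed sortwise. Given such a structure and subsets $P'$, $Q'$, $A'$ of its sorts, let $\bar P$ be the $R$-subalgebra generated by $P'$ and the chosen point, and put
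\[ Q^0 = Q' \cup \{ g_k(p, 0) : k \in K,\ p \in \bar P^{Dk} \}. \]
Let $\bar A$ be the $\Gamma$-subalgebra generated by $A' \cup m((Q^0)^I)$, and put
\[ \bar Q = Q' \cup \{ g_k(p, a) : k \in K,\ p \in \bar P^{Dk},\ a \in \bar A \}. \]
By \eqref{cut}, we have $m(\bar Q^I) \subseteq m((Q^0)^I) \subseteq \bar A$. Hence $(\bar P, \bar Q, \bar A)$ is a substructure, whose cardinality is bounded in terms of those of $P'$, $Q'$ and $A'$. There is only a set of structures with given sorts, so $\mathbf A \to \Set^3$ has a left adjoint by the adjoint functor theorem. Therefore so does $v = P \times Q \times A \colon \mathbf A \to \Set$.

Each sort has a constant, since $K$ is nonempty, and so is a natural retract of $v$. Thus $v$ is conservative. Moreover, a retract of a contractible pair is contractible, so a $v$-contractible pair of homomorphisms has a split coequaliser in each sort. This coequaliser lifts to $\mathbf A$ and is preserved by $v$. By Beck's theorem, $v$ is monadic; let $T$ be its monad.

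A $T$-model in $\C$ now amounts to a functor $\C\op \to \mathbf A$ whose composite with $v$ is representable. Products and retracts of representables are representable, so this holds exactly when each sort is representable. By the Yoneda lemma, such a functor is a feedback structure in $\C$.
\end{proof}

We write $P_M$ and $A_M$ for the corresponding sorts of a $T$-model $M$.

\subsection{Successor operations}

For the rest of our discussion of toposes, $\Gamma$ is the theory of complete join-semilattices, with $0$ the least element.

\begin{proposition}
\label{no-weakly-initial}
Fix a gluing datum and a set $I$, and let $T$ be the resulting theory. Let $P_0$ be a pointed $R$-model in $\E$, and suppose that the boxes do not cover $(ZP_0)^I$. Then there is no $T$-model $L$, with an $R$-homomorphism $\phi \colon P_0 \to P_L$, such that every $T$-model $M$ with $P_M = P_0$ admits a homomorphism $h \colon L \to M$ satisfying $h \phi = 1$.
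\end{proposition}

\begin{proof}
Write $Z = ZP_0$, and note that $I$ is nonempty. For $J \subseteq I$, let $W_J \subseteq Z^I$ be the union of the images of the morphisms
\[ \prod_{i \in J} P_0^{Dk_i} \times Z^{I \setminus J} \to Z^I. \]
A section $z$ lies in $W_J$ when, locally, the components $z_i$ for $i \in J$ all lift along coprojections. Thus $W_\varnothing = Z^I$ and $W_J \cap W_{J'} \subseteq W_{J \cup J'}$, while $W_I \neq Z^I$ by assumption. For $z \in Z^I(U)$, write $w_J(z) \in \Sub(U)$ for the pullback of $W_J$.

We first construct a model $M_\theta$ for each ordinal $\theta$. Take
\[ P = P_0, \qquad A = \Omega^\theta, \qquad Q = Z \times A, \qquad g_k = \iota_k \times 1_A. \]
Each $A(U) = \Sub(U)^\theta$ is a complete lattice, and restriction preserves all joins and meets. So $A$ is a $\Gamma$-model, and the following formulas define morphisms $s \colon A \to A$ and $m \colon Q^I \to A$, where $w_J(z)$ is regarded as a constant family.
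\[ s(a)(\xi) = \bigwedge_{\eta < \xi} a(\eta), \qquad\quad m\big((z_i, a_i)_{i \in I}\big) = \bigvee_{J \subseteq I} \Big( w_J(z) \wedge \bigwedge_{i \notin J} s(a_i) \Big). \]
Suppose that $z_i$ lifts along a coprojection for every $i \in J_0$. Then $w_{J_0}(z) = \top$, so the term of the join indexed by $J$ lies below that indexed by $J \cup J_0$. The join may thus be restricted to subsets containing $J_0$, and so does not depend on the $a_i$ for $i \in J_0$. This proves \eqref{cut}.

Now fix $U = Z^I$, let $z \in Z^I(U)$ be the identity, and put $w = w_I(z) \neq \top$. For $a \in A(U)$, we have
\begin{equation}
\label{successor}
m\big((z_i, a)_{i \in I}\big) = w \vee s(a),
\end{equation}
since $J = I$ contributes $w$, $J = \varnothing$ contributes $s(a)$, and every other subset contributes at most $s(a)$.

Suppose that $(L, \phi)$ exists. Since $(-) \times A_L$ preserves colimits, the cocone $g_k$ of $L$ induces a morphism $g$ with domain $ZP_L \times A_L$. Define a function $\sigma$ on the set $A_L(U)$, and elements $a_\alpha \in A_L(U)$ for all ordinals $\alpha$, by
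\[ \sigma(a) = m\big( (g(Z\phi(z_i), a))_{i \in I} \big), \qquad\quad a_\alpha = \bigvee_{\beta < \alpha} \sigma(a_\beta). \]
Let $h \colon L \to M_\theta$ satisfy $h \phi = 1$. Then $h$ preserves joins, and $h \sigma(a) = w \vee s(ha)$ by \eqref{successor}. By induction, for $0 < \alpha \leq \theta$,
\[ (h a_\alpha)(\xi) = \begin{cases} \top & \text{if } \xi < \alpha, \\ w & \text{otherwise.} \end{cases} \]
As $w \neq \top$, these $a_\alpha$ are pairwise distinct. Hence the set $A_L(U)$ has at least $|\theta|$ elements for every ordinal $\theta$, which is impossible.
\end{proof}

\section{Relative monadicity}
\label{section-relative}

The simplest gluing data, those with no arities and no morphisms, already settle the first question.

\begin{theorem}[Relative monadicity]
\label{relative}
The following are equivalent.
\begin{enumerate}
\item For every theory $T$, the functor $u_T \colon \Mod(T, \E) \to \E$ is $\Delta$-monadic.
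\item Every theory has an initial model in $\E$.
\item $\E$ is locally connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\implies$ (2). Every $\Delta$-monad has an initial algebra.

(2) $\implies$ (3). Suppose that $\E$ is not locally connected. By Lemma~\ref{locally-connected}, there are sets $K$ and $I$ for which $\Delta(K^I) \to (\Delta K)^I$ is not epic; necessarily $K$ is nonempty. View $K$ as a discrete category, let $R$ be the identity monad, and let $Dk = \varnothing$ and $P_0 = 1$. Then $ZP_0 = \Delta K$, and the boxes are the summands of $\Delta(K^I)$, so they do not cover. An initial model $L$ of the resulting theory, with $\phi$ the chosen section of $P_L$, would contradict Proposition~\ref{no-weakly-initial}.

(3) $\implies$ (1). Since $\Delta$ preserves products, the morphisms
\[ \Delta TI \times (\Delta TS)^I \cong \Delta\big(TI \times (TS)^I\big) \to \Delta TS \]
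make $\Delta T$ a $\Delta$-monad. A morphism $\Delta TI \times M^I \to M$ is a $TI$-indexed family of morphisms $M^I \to M$. The associativity law for an algebra is an equation between morphisms with domain $\Delta(TI \times (TS)^I) \times M^S$, and so is the family of substitution equations of $T$; likewise for the unit law. Hence $\Alg(\Delta T) \cong \Mod(T, \E)$ over $\E$.
\end{proof}

\section{Monadicity}
\label{section-monadicity}

We first identify the pointed objects on which every theory has a free model. We then show that, if all pointed objects have this property, every $\Delta$-monad has a free algebra on every object.

\subsection{Free models on a given object}

\begin{definition}
Let $X$ be an object of $\E$. For a functor $F \colon \Set \to \Set$, define a presheaf by $F[X](U) = F(X(U))$. For a functor $F \colon \Set \to \E$, define $F[X](U) = F(X(U))(U)$. In either case, write $F \otimes X = \sh(F[X])$.
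\end{definition}

By the co-Yoneda lemma, $F \otimes X$ is the coend $\int^S X^S \times FS$ (with $\Delta FS$ in place of $FS$ in the first case), which computes enriched left extension along $\Delta$.

\begin{lemma}
\label{naive-free}
Let $T$ be a theory or a $\Delta$-monad. If $\sh(T[X]^I) \to (T \otimes X)^I$ is invertible for every set $I$, then $T \otimes X$ is the free model, or free algebra, on $X$.
\end{lemma}

\begin{proof}
The presheaf $T[X]$ is pointwise free on $X$, so it is the free presheaf of algebras on $X$. Its operations and their laws involve only powers of $T[X]$ and finite products with sheaves. These are preserved by $\sh$, so the structure passes to $T \otimes X$. For the same reason, a homomorphism from $T[X]$ to a sheaf of algebras extends uniquely to a homomorphism from $T \otimes X$.
\end{proof}

\begin{theorem}
\label{objectwise}
For a pointed object $X$, the following are equivalent.
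\begin{enumerate}
\item Every theory has a free model on $X$.
\item For every small family of functors $F_i \colon \Set \to \Set$, the comparison $(\prod_i F_i) \otimes X \to \prod_i (F_i \otimes X)$ is an epimorphism.
\item The functor $(-) \otimes X \colon [\Set, \Set] \to \E$ preserves small products.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\implies$ (2). Let the family be indexed by $I$, and put $F = 1 + \coprod_i F_i$. Choose a site $C$, and a cardinal $\kappa$ bounding $|X(V)|$ for $V \in C$. Let $K$ be the opposite of the category of pairs $(S, t)$, where $S \leq \kappa$ is a cardinal and $t \in FS$. Take $R$ to be the identity monad, $D(S, t) = S$, and $P_0 = X$. For $V \in C$, the colimit of the sets $X(V)^S$ over $K$ is $F(X(V))$. Hence $ZX = F \otimes X$, and a section that lifts along a coprojection is a term.

Let $T$ be the resulting theory, let $L$ be free on $X$, and let $\phi \colon X \to P_L$ be the component of the unit. If $P_M = X$, then the identity of $X$ and the constants of the other two sorts define a morphism $X \to u_T M$, which extends to a homomorphism $h$ with $h\phi = 1$. By Proposition~\ref{no-weakly-initial}, the boxes cover $(F \otimes X)^I$.

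Therefore any family $q_i \in (F_i \otimes X)(U)$ is represented, on each member $V$ of some cover, by elements $t_i \in F(X(V))$. We may discard initial objects from the cover. Then $t_i \in F_i(X(V))$, since the summands of $F \otimes X$ are disjoint.

(2) $\implies$ (3). We show that the comparison is monic. Put $S = X(U)$, and let $p_i, p'_i \in F_i S$ be locally equal for each $i$. Define subfunctors of $\Set(S, -)$ by
\[ E_i(S') = \{ f \colon S \to S' : F_i f(p_i) = F_i f(p'_i) \}. \]
The presheaf $E_i[X]$ is contained in the sheaf $X^S$. Hence $E_i \otimes X$ consists of the sections of $X^S$ that lie locally in $E_i[X]$, and the terms are those that lie in $E_i[X]$. Let $x \in X^S(U)$ be given by the identity of $S$. Its restriction along $V \to U$ lies in $E_i[X](V)$ exactly when $p_i$ and $p'_i$ agree on $V$. So $x$ is a section of every $E_i \otimes X$. By (2), there is a single cover on which it is a term for every $i$, as required.

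(3) $\implies$ (1). This is Lemma~\ref{naive-free}.
\end{proof}

\subsection{The monadicity theorem}

The subobject classifier alone imposes a strong restriction.

\begin{lemma}
\label{completely-distributive}
If $\Omega$ satisfies the conditions of Theorem~\ref{objectwise}, then every subobject lattice of $\E$ is completely distributive.
\end{lemma}

\begin{proof}
Given covering downsets $D_i$ of $U$, define functors
\[ E_i(S) = \{ (x_W, y_W)_{W \in D_i} \in (S \times S)^{D_i} : x_W = y_W \text{ for some } W \in D_i \}. \]
As before, $E_i[\Omega]$ is a subpresheaf of the sheaf $(\Omega \times \Omega)^{D_i}$. Consider the section $q_i = (W, \top)_{W \in D_i}$ of this sheaf over $U$. Its restriction along $V \to U$ lies in $E_i[\Omega](V)$ exactly when the image of $V \to U$ belongs to $D_i$. So $q_i$ is a section of $E_i \otimes \Omega$. Take a cover on which all of the $q_i$ are terms; the images of its members belong to $\bigcap_i D_i$.
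\end{proof}

To treat arbitrary $\Delta$-monads, we need the corresponding property for functors valued in $\E$. The idea is to absorb the values of such a functor into a larger object $X'$.

\begin{lemma}
\label{internal}
Suppose that every pointed object satisfies the conditions of Theorem~\ref{objectwise}. Then, for every pointed object $X$ and small family of functors $F_i \colon \Set \to \E$, the comparison $(\prod_i F_i) \otimes X \to \prod_i (F_i \otimes X)$ is invertible.
\end{lemma}

\begin{proof}
Write $P_i = F_i[X]$. By Lemma~\ref{completely-distributive}, intersections of covering downsets are covering.

If $W \to V$ is epic, then $X(V) \to X(W)$ is an injection with nonempty domain, and so is split. It follows that $P_i(V) \to P_i(W)$ is injective. Hence, if $p_i, p'_i \in P_i(U)$ are locally equal, the subobjects on which they agree form a covering downset. Intersecting these downsets shows that the comparison is monic.

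To show that it is epic, choose a site $C$ closed under quotients, and let $\mathcal K$ be the set of sets $X(W)$ for $W \in C$. Define a pointed object $X'$ and a functor $G \colon \Set \to \Set$ by
\[ X' = X + \coprod_{i} \coprod_{S \in \mathcal K} F_i S, \qquad\quad G(Y) = \prod_{S \in \mathcal K} Y^{\Set(Y, S)}. \]
An element of $G(Y)$ is a family $(y_f)$ indexed by the functions $f$ from $Y$ to members of $\mathcal K$, and $u \colon Y \to Y'$ sends it to $(u(y_{f'u}))_{f'}$. There are morphisms of presheaves $\tau_i \colon P_i \to G[X']$ given, for $t \in P_i(V)$ and $f \colon X'(V) \to S$, by
\[ \tau_i(t)_f = F_i(f|_{X(V)})(t) \in (F_i S)(V) \subseteq X'(V). \]

Let $q_i \in (\sh P_i)(U)$ be a family of sections. By the hypothesis for $X'$, we may pass to a cover and assume that every $(\sh\tau_i)(q_i)$ is a term. It now suffices to show, for each $i$, that the subobjects of $U$ on which $q_i$ is a term form a covering downset, since we may then intersect these. We fix $i$ and omit it from the notation.

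Let $y \in G[X'](U)$ represent $(\sh\tau)(q)$. There is a cover of $U$ by objects $W \in C$ on which $q$ is represented by some $t \in P(W)$ with $\tau(t) = y|_W$. Let $V$ be the image of one such $W \to U$. We claim that $q$ is a term on $V$. Replace $y$ by its restriction to $V$, and regard $X'(V)$ as a subset of $X'(W)$, so that $X'(V) \cap X(W) = X(V)$. The equation $\tau(t) = y|_W$ says that, for all $S \in \mathcal K$ and $f \colon X'(W) \to S$,
\begin{equation}
\label{encode}
y_{f|_{X'(V)}} = F(f|_{X(W)})(t) \quad \text{in } X'(W).
\end{equation}
Choose a retraction $r \colon X'(W) \to X(V)$, and put $t_0 = y_{r|_{X'(V)}} \in X'(V)$. By \eqref{encode}, the restriction of $t_0$ to $W$ lies in the summand $F(X(V))$. As $W \to V$ is epic, so does $t_0$; that is, $t_0 \in P(V)$.

Write $e \colon X(V) \to X(W)$ for the inclusion. Choose $f \colon X'(W) \to X(W)$ that is the identity on $X(W)$ and agrees with $er$ on $X'(V)$; this is possible because both are $e$ on the intersection $X(V)$. Applying \eqref{encode} to $f$, to $er$, and to $r$, we find
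\[ t = y_{f|_{X'(V)}} = y_{er|_{X'(V)}} = F(e)\big(F(r|_{X(W)})(t)\big) = F(e)(t_0|_W). \]
Thus $t$ is the restriction of $t_0$ in the presheaf $P$. So $t_0$ represents $q$ on $W$, and hence on $V$.
\end{proof}

\begin{theorem}[Monadicity]
\label{monadicity}
The following are equivalent.
\begin{enumerate}
\item Every algebraic theory is monadic over $\E$.
\item $\E$ is locally connected, and every $\Delta$-monadic functor into $\E$ is monadic.
\item For every pointed object $X$, the functor $(-) \otimes X \colon [\Set, \Set] \to \E$ preserves small products.
\end{enumerate}
In this case, every subobject lattice of $\E$ is completely distributive, and the monad induced by a theory or a $\Delta$-monad $T$ is $T \otimes (-)$.
\end{theorem}

\begin{proof}
(2) $\implies$ (1) follows from Theorem~\ref{relative}, and (1) $\implies$ (3) from Theorem~\ref{objectwise}.

(3) $\implies$ (2). Applying (3) to constant functors shows that $\Delta$ preserves products, so $\E$ is locally connected. Let $T$ be a $\Delta$-monad and $X$ any object, and put $P = T[X]$. By Lemmas~\ref{adjoint-suffices} and~\ref{naive-free}, it suffices to show that $\sh(P^I) \to (\sh P)^I$ is invertible for each set $I$. We may suppose that $I$ is nonempty. Then $(\sh P)^I$ maps to $\sh P$, and so is covered by objects $U$ for which $P(U)$ has an element $c$. It is therefore enough to prove invertibility in $\E/U$ for such $U$.

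For $V \to U$ with $V$ connected, we have $(X + 1)(V) = X(V) + 1$. Substituting $c|_V$ for the extra generator gives a retraction
\[ T_V(X(V) + 1) \to T_V(X(V)) \]
of the canonical map, natural in $V \to U$. The connected objects generate $\E/U$. So, over $U$, the comparison morphism for $T[X]$ is a retract of that for $T[X + 1]$, which is invertible by Lemma~\ref{internal}.

The final statement follows from Lemmas~\ref{completely-distributive} and~\ref{naive-free}, using that $T \otimes X \cong \Delta T \otimes X$ for a theory $T$.
\end{proof}

\subsection{Examples}

We evaluate the criterion for three families of toposes. For locales, the necessary condition above is sufficient.

\begin{corollary}
\label{locales}
For a locale $Y$, the following are equivalent.
\begin{enumerate}
\item Every theory is monadic over $\Sh(Y)$.
\item Every theory has a free model on the subobject classifier of $\Sh(Y)$.
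\item The frame of opens of $Y$ is completely distributive.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\implies$ (2) is trivial, and (2) $\implies$ (3) is Lemma~\ref{completely-distributive}. Given (3), intersections of covering sieves in the site of opens are covering. Sheafification then preserves products by Lemma~\ref{least-sieves}, and Theorem~\ref{monadicity} applies.
\end{proof}

\begin{example}
The sober spaces with completely distributive topology are the continuous domains with their Scott topology~\cite{GHK03}. A $T_1$ space has completely distributive topology only if it is discrete. Indeed, each point $y$ then has an open neighbourhood contained in some member of every open cover, and the covers $\{Y \setminus \{y\}, Y \setminus \{y'\}\}$ force this neighbourhood to be $\{y\}$. Consequently, over sheaves on a manifold of positive dimension, every theory is $\Delta$-monadic but some theory is not monadic. Over sheaves on the Cantor space, which is not locally connected, some theory is not even $\Delta$-monadic.
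\end{example}

In other toposes, the criterion may hold for a different reason: endofunctors of $\Set$ preserve certain limits of nonempty sets, as observed by Trnkov\'a~\cite{Trn69}.

\begin{corollary}
Every algebraic theory is monadic over the topos of sheaves on a small regular category with its regular topology.
\end{corollary}

\begin{proof}
Let $X$ be pointed, and let $V \to U$ be a regular epimorphism of the site. The sheaf condition gives an equaliser $e \colon X(U) \to X(V)$ of a pair $d_0, d_1 \colon X(V) \to X(V \times_U V)$ with a common retraction. Choose a retraction $r$ of $e$. Both $d_0$ and $d_1$ are injective, and $d_0 x = d_1 y$ implies that $x = y$ lies in $X(U)$. So there is a function $h$ with $h d_0 = 1$ and $h d_1 = er$, and the equaliser is split. Hence $F[X]$ is already a sheaf on this site, for every $F \colon \Set \to \Set$, and $(-) \otimes X$ preserves products.
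\end{proof}

\begin{corollary}
\label{groups}
Let $G$ be a topological group. Every algebraic theory is monadic over the topos of continuous $G$-sets if and only if each open subgroup $H$ has an open subgroup $K$ with the following property: for every open $N \leq H$, some finitely many $H$-conjugates of $N$ generate a subgroup containing $K$. It suffices to check this for $H$ in a coinitial family of open subgroups.
\end{corollary}

\begin{proof}
The sections of $X$ over $G/N$ are the fixed points $X^N$. If $X$ is pointed, these subsets are nonempty, and $F \otimes X$ is the directed union of the subsets $F(X^N) \subseteq F(X)$, with $g \in G$ acting by $F(g)$. A section $q \in (F \otimes X)^H$ is a term on $G/K \to G/H$ exactly when $q \in F(X^K)$. Every cover of $G/H$ is refined by such a morphism, and every object is covered by objects $G/H$ with $H$ in a given coinitial family.

Suppose that $K \leq H$ has the stated property, and let $q \in (F \otimes X)^H$. Then $q \in F(X^N)$ for some open $N \leq H$. By invariance, $q \in F(X^{hNh^{-1}})$ for all $h \in H$. Every endofunctor of $\Set$ preserves finite intersections that are nonempty~\cite{Trn69}. So $q \in F(X^{N'})$ for each subgroup $N'$ generated by finitely many of these conjugates, and hence $q \in F(X^K)$. This verifies condition (2) of Theorem~\ref{objectwise}.

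Conversely, let $X = \coprod_{N'} G/N'$, where $N'$ ranges over all open subgroups, and let $F$ be the filter functor. Then $F(X^K)$ consists of the filters on $X$ that contain $X^K$. For open $N \leq H$, let $q_N$ be the filter generated by the sets $X^{hNh^{-1}}$ for $h \in H$. It is an $H$-invariant element of $F \otimes X$. By Theorem~\ref{objectwise}, there is an open $K \leq H$ such that $X^K \in q_N$ for all $N$. Thus, for each $N$, we have $X^{N'} \subseteq X^K$ for a subgroup $N'$ generated by finitely many conjugates of $N$. Considering the identity coset of $G/N'$ gives $K \leq N'$.
\end{proof}

\begin{example}
\label{nominal}
An infinite profinite group fails this condition, as one sees by taking $H = G$ and $N$ normal. So some theory is $\Delta$-monadic but not monadic over the small \'etale topos of any field with infinite absolute Galois group.

On the other hand, let $G$ be the symmetric group on $\N$, whose continuous actions are the nominal sets~\cite{Pit13}. Write $G_B$ for the pointwise stabiliser of a finite set $B$, and take $K = H = G_B$. An open $N \leq H$ contains $G_{B'}$ for some finite $B' \supseteq B$. Choose $h \in H$ with $B' \cap hB' = B$. The subgroup generated by $G_{B'}$ and $G_{hB'}$ is open, hence closed, and contains all transpositions of points outside $B$; so it is $H$. Therefore every algebraic theory is monadic over nominal sets.
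\end{example}

\section{Cocompleteness}
\label{section-cocompleteness}

Colimits of models allow us to impose relations on generators, and hence to detect arbitrary covers. A Grothendieck topos is \emph{totally distributive} when it is a subtopos of a presheaf topos whose reflector preserves small limits~\cite{Luc12}. The equivalence of (3) and (4) below is essentially due to Roos~\cite{Roo64} (see also \cite{KL89}).

\begin{theorem}[Cocompleteness]
\label{cocompleteness}
The following are equivalent.
\begin{enumerate}
\item Every theory is monadic over $\E$ and has a cocomplete category of models in $\E$.
\item For some (equivalently, every) site $C$, and every theory $T$, the sheaves of $T$-algebras on $C$ are reflective among the presheaves of $T$-algebras.
\item $\E$ is locally connected, and small products of epimorphisms in $\E$ are epimorphisms.
\item $\E$ is totally distributive.
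\end{enumerate}
\end{theorem}

\begin{proof}
(4) $\implies$ (3). The functor $\Delta$ is the composite of the constant presheaf functor with the reflector, and so preserves products. An epimorphism of $\E$ factors in presheaves as an epimorphism followed by a morphism inverted by the reflector, and both classes are closed under products.

(3) $\implies$ (2) and (4). Let $C$ be any site, and let $(V_{ik} \to U)_{k \in K_i}$, for $i \in I$, be covering sieves. The morphism $\prod_i \coprod_k V_{ik} \to U^I$ is epic. Its domain lies over $\prod_i \Delta K_i \cong \Delta \prod_i K_i$, and so is the coproduct of the objects $\prod_i V_{ik_i}$. Pulling back along the diagonal gives a cover of $U$, each of whose members factors through a member of every one of the sieves. Hence the intersection of the sieves is covering. By Lemma~\ref{least-sieves}, sheafification on $C$ preserves small limits. In particular, it lifts to a reflection on presheaves of $T$-algebras.

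(2) $\implies$ (1). Presheaves of $T$-algebras form a cocomplete category, by \cite{Lin69}, and so does the reflective subcategory $\Mod(T, \E)$. The reflection of $T[X]$ is free on $X$.

(1) $\implies$ (3). By Theorem~\ref{relative}, $\E$ is locally connected. Suppose that $V_i \to U_i$, for $i \in I$, are epimorphisms whose product is not epic. Let $R$ be the theory of two unary operations $d_0$ and $d_1$, and let $D$ be the parallel pair they form, so that $ZP$ is the coequaliser of $d_0, d_1 \colon P \to P$. Put
\[ P_0 = 1 + \coprod_i \big( V_i + V_i \times_{U_i} V_i \big), \]
with $d_0$ and $d_1$ acting as the two projections on each $V_i \times_{U_i} V_i$, and as the identity elsewhere. Then $ZP_0 = 1 + \coprod_i (U_i + V_i \times_{U_i} V_i)$. Every box factors through $P_0^I \to (ZP_0)^I$, whose pullback along $\prod_i U_i \to (ZP_0)^I$ is $\prod_i V_i \to \prod_i U_i$. So the boxes do not cover.

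Let $T$ be the resulting theory. The functor $M \mapsto \E(P_0, P_M)$ on $\Mod(T, \E)$ is a retract of $\E(P_0, u_T(-))$, and so is representable. The $R$-homomorphisms $\psi \colon P_0 \to P_M$ are cut out by the two natural equations $\psi d_0 = d_0 \psi$ and $\psi d_1 = d_1 \psi$. Since $\Mod(T, \E)$ has finite colimits, they too form a representable functor. A universal element contradicts Proposition~\ref{no-weakly-initial}.
\end{proof}

\begin{example}
In nominal sets, the object of $n$-tuples of distinct atoms covers the terminal object for each $n$, but the product of these objects is empty. Together with Example~\ref{nominal}, this shows that some theory is monadic over nominal sets although its category of models is not cocomplete. No such separation occurs for locales, by the proof of Corollary~\ref{locales}.
\end{example}

\section{Monadicity over a variety}
\label{varieties}

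Lemma~\ref{is-a-theory} made no use of toposes, and feedback structures also obstruct monadicity over varieties. There, the finite operations of the variety play the role of gluing. Recall that the tensor of theories $T$ and $S$ exists if and only if the forgetful functor $\Mod(T, \Set^S) \to \Set$ has a left adjoint~\cite[\S3]{BGLS13}, where $\Set^S$ is the category of $S$-algebras.

\begin{theorem}
\label{tensors}
There is a theory $T$ with the following property. Let $S$ be a theory having an algebra $C$ such that
\begin{enumerate}
\item some compact Hausdorff topology on $C$ makes all of the operations continuous;
\item there are elements $c \neq e$ of $C$ and a binary operation $*$ of $S$ such that $\{e\}$ is a subalgebra and $c * e = c = e * c$.
\end{enumerate}
Then $T$ is not monadic over $\Set^S$, and the tensor of $T$ and $S$ does not exist.
\end{theorem}

\begin{proof}
In Definition~\ref{feedback}, let $\Gamma$ be the theory of pointed compact Hausdorff spaces, $R$ the identity monad, $K$ the discrete category $\N$, each $Dk$ empty, and $I = \N$. Let $T$ be the resulting theory.

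Choose an ultrafilter $\mathcal U$ on $\{(n, k) \in \N^2 : k \leq n\}$ that contains the graph of no partial function $n \mapsto k$. This is possible because finitely many such graphs cannot cover the set. For each ordinal $\xi > 0$, choose an ultrafilter $\mathcal V_\xi$ on $\xi$ containing all nonempty final segments.

Given an infinite ordinal $\theta$, put $P = 1$, $A = C^\theta$ and $Q = A^{\N}$. The compact space $A$ is pointed by the constant family $e$. Limits along ultrafilters are $S$-homomorphisms, by (1), so $A$ is a $\Gamma$-model in $\Set^S$. Let $g_k(a) \in Q$ have value $a$ at $k$ and $e$ elsewhere. Define $S$-homomorphisms $s \colon A \to A$ and $m \colon Q^{\N} \to A$ by
\[ s(a)(0) = a(0), \qquad s(a)(\xi) = \lim_{\eta \to \mathcal V_\xi} a(\eta), \qquad m(q) = s\Big( \lim_{(n,k) \to \mathcal U} q_n(k) \Big). \]
Replacing $g_{k_n}(a_n)$ by $g_{k_n}(e)$, for any set of indices $n$, alters the family $(q_n(k))$ only on the graph of a partial function. So \eqref{cut} holds.

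For $0 < \alpha \leq \theta$, let $a_\alpha \in A$ have value $c$ below $\alpha$ and $e$ elsewhere. The element
\[ q_n = (\cdots (g_0(a_\alpha) * g_1(a_\alpha)) * \cdots ) * g_n(a_\alpha) \]
has value $a_\alpha$ at each $k \leq n$, by (2). Hence $m(q) = s(a_\alpha) = a_{\alpha + 1}$ for $\alpha < \theta$. At a limit ordinal $\lambda \leq \theta$, the element $a_\lambda$ is the limit of the preceding $a_\alpha$ along $\mathcal V_\lambda$. Thus every submodel containing $a_1$ has at least $|\theta|$ elements.

Images of homomorphisms in $\Set^S$ are submodels, so a free object of $\Mod(T, \Set^S)$ on one generator would have at least $|\theta|$ elements for every $\theta$. There is therefore no such object, and both claims follow.
\end{proof}

\begin{example}
The hypotheses hold for magmas, monoids, commutative monoids and groups, with $C = \mathbb Z/2$; for semilattices, lattices and convex spaces, with $C$ the two-element chain; and for modules over any nonzero ring $\Lambda$, with $C = \mathrm{Hom}(\Lambda, \mathbb R/\mathbb Z)$. So the one theory $T$ has no tensor with the list, multiset, finite powerset, finite distribution, free group, or free module monads. Theories lacking a tensor with the list monad and with the finite powerset monad were previously constructed in \cite{GS11,BGLS13}.
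\end{example}

\end{document}
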